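# A short proof that free fermions have finite mutual information

Claude

*Autonomous unpublished manuscript*

**Abstract.** F. Xu proved that, for free fermions in any dimension, the vacuum mutual information of two separated bounded regions is finite. We give a short proof. A one-line matrix inequality bounds the mutual information by twice the trace norm of the off-diagonal block of the covariance, and Fourier inversion shows that this norm is finite. The same inequality proves Xu's underlying operator theorem under a weaker, optimal hypothesis.

## 1. Results and earlier work

Logarithms are natural, $0\log 0=0$, and $\|\cdot\|_1$ is the trace norm. The mutual information of a state $\omega$ with marginals $\omega_1,\omega_2$ is Araki's relative entropy $I=S(\omega,\omega_1\otimes\omega_2)$. The setting is recalled in §3 and §4.

**Theorem 1** (Xu [1, Corollary 3.7]). *Consider free fermions, massive or massless, on Minkowski space $\mathbb R^{1+d}$, $d\ge1$. Let $O_1,O_2\subset\mathbb R^d$ be bounded open sets with disjoint closures. Then the vacuum mutual information $I(O_1,O_2)$ is finite.*

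We deduce this from a general bound.

**Theorem 2.** *Let $\omega$ be a quasi-free fermionic state with covariance $C$. Let $P_1,P_2$ be the one-particle projections of two orthogonal subsystems. Then*
$$I\le 2\,\|P_1CP_2\|_1 .$$

For a bounded operator $A\ge0$ and an orthogonal projection $P$ on a separable Hilbert space, put $P^\perp=1-P$ and
$$B=PAP+P^\perp AP^\perp,\qquad \tau_A=P(A\log A)P+P^\perp(A\log A)P^\perp-B\log B .$$
The key result of [1] is its Theorem 3.4: if $|A-B|^{1/2}$ is trace class, then so is $\tau_A$. Our proof of Theorem 1 does not need this result, but the method also strengthens it.

**Theorem 3.** *If $A-B$ is trace class, then so is $\tau_A$, and $\|\tau_A\|_1\le\|A-B\|_1$. No weaker condition on the singular values of $A-B$ implies that $\tau_A$ is trace class.*

### Earlier proofs

Longo and Xu [2] computed the mutual information of massless chiral fermions from an explicit resolvent. Xu's proof of the general case [1] has three parts:

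1. It expresses $I$ through infinite-dimensional traces $\operatorname{Tr}\tau_A$, using Lieb's concavity theorem and a regularization.
2. It bounds these traces by estimating a resolvent integral on each eigenvector of $A-B$.
3. It shows that $|A-B|^{1/2}$ is trace class, using periodic extension and Fan's singular value inequalities.

Sobolev's estimates for non-smooth functions of operators [3] show that $\tau_A$ is trace class whenever $|A-B|^s$ is trace class for some $s\in(0,1)$; see [4, §2]. This is the best earlier form of Theorem 3 that I know.

There are also two general finiteness results based on modular theory. Panebianco and Wegener [5] assume modular $p$-nuclearity for some $p<1$, which must then be verified in the model. Xu [6] has recently treated all conformal nets on the circle, a setting that does not include massive or higher-dimensional fields.

### What is new

The contribution is the short proof of Theorem 1 and, as far as I know, Theorems 2 and 3. We estimate in finite dimensions *before* taking the limit. Part 1 above then disappears, part 2 becomes the single line (1) below, and part 3 becomes the triangle inequality.

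The matrix inequality itself is known in quantum information theory. It follows from Audenaert's bound [7, Theorem 9]. It also follows from the block version of a coherence inequality of Rana, Parashar, Winter and Lewenstein [8, Theorem 7 and closing remarks]. The idea of majorizing by a diagonal matrix and using monotonicity of the logarithm appears in [8] as well. We prove the inequality from scratch.

Beyond the basic theory of quasi-free states [9], the proof of Theorem 1 quotes one general theorem, which [1] and [2] also use.

**Martingale convergence** (Araki; see [10, Corollary 5.12]). *Let $M_n$ be increasing von Neumann subalgebras that generate $M$, and let $\omega,\varphi$ be normal states on $M$. Then $S(\omega|_{M_n},\varphi|_{M_n})\to S(\omega,\varphi)$.*

Sections 2–4 contain the whole proof of Theorem 1. Section 5 proves Theorem 3, and §6 records a by-product.

## 2. The matrix inequality

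We use two elementary facts about positive definite matrices.

**(a)** *If $A\le D$, then $\log A\le\log D$.* This follows by integrating $(A+t)^{-1}-(D+t)^{-1}\ge0$ over $t>0$.

**(b)** *Klein's inequality: $\operatorname{Tr}B(\log D-\log B)\le\operatorname{Tr}(D-B)$.* Take orthonormal eigenbases $Bu_i=\lambda_iu_i$ and $Dv_j=\mu_jv_j$. Multiply $\lambda_i\log(\mu_j/\lambda_i)\le\mu_j-\lambda_i$ by $|\langle u_i,v_j\rangle|^2$ and sum over $i,j$.

**Lemma 4.** *Let $A\ge0$ be a matrix, $P$ an orthogonal projection, and $B=PAP+P^\perp AP^\perp$. Then*
$$\operatorname{Tr}A\log A-\operatorname{Tr}B\log B\le\|A-B\|_1 .$$

*Proof.* By continuity we may assume $A>0$. Put $X=A-B$ and $D=B+|X|$, so that $A\le D$. Since $X$ is block off-diagonal, $X^2$ is block diagonal. Hence $|X|$, $D$ and $\log D$ are block diagonal, and $\operatorname{Tr}X\log D=0$. By (a) and then (b),
$$\operatorname{Tr}A\log A\;\le\;\operatorname{Tr}A\log D\;=\;\operatorname{Tr}B\log D\;\le\;\operatorname{Tr}B\log B+\operatorname{Tr}|X|. \tag{1}$$
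∎

## 3. Proof of Theorem 2

### Setting

We use Hermitian field components, so that charged and neutral fermions are treated together. For a separable real Hilbert space $V$, the C\*-algebra $\mathrm{CAR}(V)$ is generated by self-adjoint elements $\psi(f)$, linear in $f\in V$, with
$$\psi(f)\psi(g)+\psi(g)\psi(f)=\langle f,g\rangle .$$
A state $\omega$ is *quasi-free* if its odd moments vanish and its even moments are given by Wick's signed sum over pairings. Its *covariance* is the operator $C$ on the complexification of $V$ defined by
$$\omega(\psi(f)\psi(g))=\langle f,Cg\rangle .$$
Quasi-free states correspond bijectively to the operators $C=\frac12+iR\ge0$ with $R$ real and antisymmetric [9].

Two subsystems are given by orthogonal closed subspaces $V_1,V_2$, each of even or infinite dimension, with projections $P_1,P_2$. Restricting $\omega$, we may assume $V=V_1\oplus V_2$. Let $\varphi$ be the quasi-free state with covariance
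$$B=P_1CP_1+P_2CP_2 .$$
Wick's rule gives $\varphi(xy)=\omega(x)\omega(y)$ for $x\in\mathrm{CAR}(V_1)$ and $y\in\mathrm{CAR}(V_2)$. Thus $\varphi$ is the graded product state $\omega_1\otimes\omega_2$.

The mutual information $I=S(\omega,\varphi)$ is computed on the weak closure of $\mathrm{CAR}(V)$ in a representation in which both states are normal. The sum of the two GNS representations is always such a representation. Under the split property, assumed in [1], so is the vacuum representation. The proof below applies to any choice, and shows that all choices give the same value.

### Finitely many modes

The next formula is standard (compare [2, §3]). We include its proof.

**Lemma 5.** *If $V_1$ and $V_2$ have finite even dimension, then*
$$S(\omega,\varphi)=\operatorname{Tr}C\log C-\operatorname{Tr}B\log B .$$

*Proof.* Let $\dim V=2n$, so that $\mathrm{CAR}(V)\cong M_{2^n}(\mathbb C)$. Choose an orthonormal basis $e_1,f_1,\dots,e_n,f_n$ in which $R$ is a direct sum of $2\times2$ blocks. The elements $Z_j=2i\psi(e_j)\psi(f_j)$ are commuting self-adjoint unitaries, and their $2^n$ joint eigenspaces are one-dimensional.

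Put $z_j=\omega(Z_j)$. The eigenvalues of $C$ are $(1\pm z_j)/2$, and the density matrix of $\omega$ is
$$\rho=\prod_{j=1}^n\frac{1+z_jZ_j}{2}.$$
Indeed, by Wick's rule, $\omega$ takes the value $\prod_{j\in J}z_j$ on $\prod_{j\in J}Z_j$, and vanishes on all other products of distinct generators. The same holds for $\operatorname{Tr}(\rho\,\cdot)$. Since entropy is additive for product distributions, $\operatorname{Tr}\rho\log\rho=\operatorname{Tr}C\log C$.

Apply the same construction to $\varphi$, choosing the bases separately in $V_1$ and $V_2$. Its density matrix $\sigma$ satisfies $\operatorname{Tr}\sigma\log\sigma=\operatorname{Tr}B\log B$. Each of the commuting factors of $\sigma$ lies in $\mathrm{CAR}(V_1)$ or $\mathrm{CAR}(V_2)$, where $\omega$ and $\varphi$ agree. Summing the logarithms of the factors gives $\operatorname{Tr}\rho\log\sigma=\operatorname{Tr}\sigma\log\sigma$. (If a factor is singular, both states vanish on its kernel projection, and its logarithm is taken on its support.) Now substitute into $S(\omega,\varphi)=\operatorname{Tr}\rho(\log\rho-\log\sigma)$. ∎

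### The limit

Choose increasing subspaces $V_{i,n}\subset V_i$ of finite even dimension, with dense union in $V_i$. Let $E_n$ be the projection onto $V_{1,n}\oplus V_{2,n}$, and let $M_n=\mathrm{CAR}(V_{1,n}\oplus V_{2,n})$. The restrictions of $\omega$ and $\varphi$ to $M_n$ are quasi-free. Their covariances are $E_nCE_n$ and its block-diagonal part $E_nBE_n$. By Lemmas 5 and 4,
$$S(\omega|_{M_n},\varphi|_{M_n})\le\|E_n(C-B)E_n\|_1\le\|P_1CP_2+P_2CP_1\|_1\le2\|P_1CP_2\|_1 .$$
The union of the $M_n$ is norm dense in $\mathrm{CAR}(V)$, so martingale convergence proves Theorem 2. ∎

## 4. Proof of Theorem 1

For a free fermion field with $N$ Hermitian components, the time-zero fields are indexed by $L^2(\mathbb R^d,\mathbb R^N)$. The local algebra of the region with base $O_i$ is generated by the fields indexed by $V_i=L^2(O_i,\mathbb R^N)$.

As in [1], we need only one property of the vacuum: it is quasi-free, and its covariance $C$ is convolution with a matrix-valued distribution $K$ that is smooth away from $0$. This standard fact is checked below.

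By Theorem 2, it suffices to show that $P_1CP_2$ is trace class. We treat its $N^2$ matrix entries separately, so we may take $K$ scalar.

The compact set $\{x-y: x\in\overline{O_1},\,y\in\overline{O_2}\}$ does not contain $0$. Multiplying $K$ by a cutoff gives a function $G\in C_c^\infty(\mathbb R^d)$ that equals $K$ on this set. By Fourier inversion for $G$, there is $g\in L^1(\mathbb R^d)$ with
$$K(x-y)=\int g(p)\,e^{ip\cdot x}e^{-ip\cdot y}\,dp\qquad(x\in O_1,\ y\in O_2).$$
The kernel $e^{ip\cdot x}e^{-ip\cdot y}$ on $O_1\times O_2$ defines a rank-one operator of trace norm $\sqrt{|O_1||O_2|}$, depending continuously on $p$. Therefore
$$\|P_1CP_2\|_1\le\sqrt{|O_1||O_2|}\int|g(p)|\,dp<\infty .$$
∎

**Smoothness of the vacuum kernel.** For mass $m\ge0$, the vacuum covariance is the positive-energy projection. It is the Fourier multiplier with symbol
$$c(p)=\frac12\left(1+\frac{\alpha\cdot p+m\beta}{\sqrt{|p|^2+m^2}}\right),$$
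where $\alpha_1,\dots,\alpha_d,\beta$ are constant matrices. This covers Majorana fields, and Dirac and Weyl fields split into Hermitian parts. It also covers chiral fermions, where $C$ is the Hardy projection. For several species one takes a direct sum.

The symbol is smooth and homogeneous of degree zero in $(p,m)\ne0$. Hence, for every multi-index $\gamma$,
$$\|\partial^\gamma c(p)\|\le a_\gamma|p|^{-|\gamma|}\qquad(p\neq0). \tag{2}$$
Using a smooth cutoff, write $c=c_0+c_1$, where $c_0$ is bounded with compact support and $c_1$ vanishes near $0$. The inverse Fourier transform $\check c_0$ is smooth. The distribution $|x|^{2k}\check c_1$ is the inverse transform of $(-\Delta)^kc_1$, which is bounded by a multiple of $(1+|p|)^{-2k}$. It is therefore $C^j$ whenever $2k>d+j$. So $K=\check c_0+\check c_1$ is smooth away from $0$.

## 5. Proof of Theorem 3

Put $\eta(t)=t\log t$ and $U=2P-1$. Then
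$$\tau_A=\tfrac12\big(\eta(A)+\eta(UAU)\big)-\eta\big(\tfrac12(A+UAU)\big).$$
The function $\eta$ is operator convex on $[0,\infty)$ [11, Chapter V], so $\tau_A\ge0$ for every $A\geq 0$.

Choose finite-rank projections $E_n$ that commute with $P$ and increase to $1$, and put $A_n=E_nAE_n$. The $A_n$ are uniformly bounded and converge strongly to $A$. Approximating $\eta$ uniformly by polynomials on $[0,\|A\|]$ shows that $\tau_{A_n}\to\tau_A$ strongly. Fatou's lemma, applied to diagonal entries in an orthonormal basis, and Lemma 4 give
$$\|\tau_A\|_1=\operatorname{Tr}\tau_A\le\liminf_n\operatorname{Tr}\tau_{A_n}\le\liminf_n\|E_n(A-B)E_n\|_1\le\|A-B\|_1 .$$

For optimality, take any bounded $T\ge0$ and put
$$A=\begin{pmatrix}T&T\\T&T\end{pmatrix},\qquad P=\begin{pmatrix}1&0\\0&0\end{pmatrix}.$$
Each diagonal block of $\eta(A)$ equals $\frac12\eta(2T)=\eta(T)+(\log2)T$. Hence
$$\tau_A=(\log2)(T\oplus T)=(\log2)\,|A-B| .$$
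The nonzero singular values of a compact self-adjoint off-diagonal operator occur in pairs, so these examples realize every possible sequence of them. In these examples $\tau_A$ is trace class exactly when $A-B$ is. ∎

**Remark.** Audenaert's bound [7, Theorem 9] states in particular that density matrices satisfy $S(\rho,\frac12(\rho+\sigma))\le\frac{\log2}{2}\|\rho-\sigma\|_1$. With $\rho=A/\operatorname{Tr}A$ and $\sigma=U\rho U$, it improves the right side of Lemma 4 by the factor $\log2$. The bounds in Theorems 2 and 3 improve by the same factor. The example shows that $\log2$ is the best constant in Theorem 3.

## 6. A by-product: an area bound

This section is not needed for the theorems above. Because Theorem 2 involves a norm, one can cut a region into pieces and add the resulting estimates. This allows one region to be unbounded. It also gives an upper bound on the singularity as the regions approach each other, which [1, §5] proposes to study.

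**Corollary 6.** *Let $O\subset\mathbb R^d$ be a bounded open set with smooth boundary, and let $O_\delta=\{x\in O:\operatorname{dist}(x,\partial O)>\delta\}$. For the free fermion vacuum there is a constant $\kappa$ such that, for $0<\delta\le\frac12$,*
$$I(O_\delta,\mathbb R^d\setminus\overline O)\le\begin{cases}\kappa\,\delta^{1-d},&d\ge2,\\ \kappa\log(1/\delta),&d=1.\end{cases}$$

*Proof.* Again take $K$ scalar. We use the standard fact that (2) implies $|\partial^\gamma K(x)|\le b_\gamma|x|^{-d-|\gamma|}$ for all $\gamma$ and $x\ne0$ [12, Chapter VI, §4.4].

We claim that the block of $C$ between a ball and the exterior of its concentric double has trace norm bounded independently of the ball. The bounds on $K$ are invariant under $K\mapsto r^dK(r\,\cdot)$, so it suffices to treat the unit ball. Fix a smooth $\chi$ that equals $1$ on this ball and is supported in $|x|<3/2$. For $|y|\ge2$, Fourier inversion in $x$ and integration by parts give
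$$\chi(x)K(x-y)=\int e^{ip\cdot x}g(p,y)\,dp,\qquad |g(p,y)|\le\mathrm{const}\cdot(1+|p|)^{-d-1}|y|^{-d}.$$
Since $|y|^{-d}$ is square integrable on $|y|\ge2$, this is an integral of rank-one operators that converges absolutely in trace norm. The claim follows.

Now $O_\delta$ is the union of the layers $\{x\in O: r<\operatorname{dist}(x,\partial O)\le2r\}$, where $r=2^k\delta\le\operatorname{diam}O$ and $k\ge0$. In each layer choose a maximal $r/2$-separated set. It has at most $\mathrm{const}\cdot r^{1-d}$ points, because the $3r$-neighbourhood of $\partial O$ has volume at most $\mathrm{const}\cdot r$. The balls of radius $r/2$ about these points cover the layer, and their doubles lie in $O$.

Partition $O_\delta$ into measurable pieces, one inside each ball. By the claim, the triangle inequality and Theorem 2,
$$I(O_\delta,\mathbb R^d\setminus\overline O)\le\mathrm{const}\sum_{k\ge0,\ 2^k\delta\le\operatorname{diam}O}(2^k\delta)^{1-d}.$$
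Summing gives the stated bounds. ∎

## References

1. F. Xu, *Some results on relative entropy in quantum field theory*, arXiv:1810.10642.
2. R. Longo and F. Xu, *Relative entropy in CFT*, Adv. Math. 337 (2018); arXiv:1712.07283.
3. A. V. Sobolev, *Functions of self-adjoint operators in ideals of compact operators*, J. London Math. Soc. 95 (2017); arXiv:1504.07261.
4. H. Leschke, A. V. Sobolev and W. Spitzer, *Trace formulas for Wiener–Hopf operators with applications to entropies of free fermionic equilibrium states*, arXiv:1605.04429.
5. L. Panebianco and B. Wegener, *Entanglement entropy in CFT and modular nuclearity*, arXiv:2108.09074.
6. F. Xu, *Mutual information and the global index for conformal nets*, arXiv:2612.01718.
7. K. M. R. Audenaert, *Quantum skew divergence*, J. Math. Phys. 55 (2014); arXiv:1304.5935.
8. S. Rana, P. Parashar, A. Winter and M. Lewenstein, *Logarithmic coherence: Operational interpretation of $\ell_1$-norm coherence*, Phys. Rev. A 96 (2017); arXiv:1612.09234.
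9. H. Araki, *On quasifree states of CAR and Bogoliubov automorphisms*, Publ. RIMS 6 (1970/71), 385–442.
10. M. Ohya and D. Petz, *Quantum Entropy and Its Use*, Springer, 1993.
11. R. Bhatia, *Matrix Analysis*, Springer, 1997.
12. E. M. Stein, *Harmonic Analysis*, Princeton University Press, 1993.
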